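\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{hypo}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the error expansion for the discretization of
Backward Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gobet and Labart showed that, for the Euler discretization of a decoupled
forward-backward stochastic differential equation $(X,Y,Z)$ with $N$ steps, the
errors on $Y$ and $Z$ are linear in the error on $X$, up to terms of order
$N^{-1}$. We obtain both expansions, and the $L_p$ rate $N^{-1/2}$, from a single
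Gronwall inequality in the supremum norm. It rests on a one-step Taylor estimate
and on an elementary smoothing property of the forward Euler chain. The proof
uses no Malliavin calculus and never differentiates the backward scheme. As a
result, the expansion of $Z$ holds with one derivative fewer than was assumed,
and the remainders are bounded with deterministic constants.
\end{abstract}

\section{Introduction}

Fix a horizon $T>0$ and a $q$-dimensional Brownian motion $W$, with augmented
filtration $(\mathcal F_t)_{0\le t\le T}$. Let $(X,Y,Z)$, with values in
$\R^d\times\R\times\R^q$, solve the decoupled forward-backward system
\begin{align}
 X_t&=x_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\label{sde}\\
 Y_t&=\Phi(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s.\label{bsde}
\end{align}
For Lipschitz coefficients, the backward equation (BSDE) has exactly one square
integrable adapted solution \cite{PP}.

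Put $h=T/N$, $t_k=kh$ and $\Delta W_k=W_{t_{k+1}}-W_{t_k}$. The scheme under study
is given by $X^N_0=x_0$, $Y^N_T=\Phi(X^N_T)$ and, for $0\le k<N$,
\begin{align}
 X^N_{t_{k+1}}&=X^N_{t_k}+b(t_k,X^N_{t_k})h+\sigma(t_k,X^N_{t_k})\Delta W_k,
   \label{schX}\\
 Z^N_{t_k}&=h^{-1}\,\E\big[Y^N_{t_{k+1}}\Delta W_k^*\,\big|\,\mathcal F_{t_k}\big],
   \label{schZ}\\
 Y^N_{t_k}&=\E\big[Y^N_{t_{k+1}}
   +hf(t_k,X^N_{t_k},Y^N_{t_{k+1}},Z^N_{t_k})\,\big|\,\mathcal F_{t_k}\big].
   \label{schY}
\end{align}

Schemes of this type converge in $L_2$ at rate $N^{-1/2}$ (Zhang \cite{Zh},
Bouchard and Touzi \cite{BT}), while Chevance \cite{Ch} found the rate $N^{-1}$
for $Y_0$ when the data are smooth and $f$ is free of $z$. Gobet and Labart
\cite{GL} reconciled the two rates by expanding $Y^N-Y$ and $Z^N-Z$ to first
order in $X^N-X$. Their proof has three stages, each relying on the one before.
They first establish $L_p$ error bounds. They then linearize the error on $Y$ and
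estimate it by Malliavin integration by parts. For $Z$, they carry out a second
error analysis on the Malliavin derivative of the scheme, which costs one more
derivative of the data.

Later works compare a scheme directly with the solution $u$ of the associated
partial differential equation (PDE), in the manner of Talay and Tubaro \cite{TT};
see Zhao, Zhang and Ju \cite{ZZJ} or Chassagneux and Garcia Trillos \cite{CG}. The
obstacle to bounding the error on $Z$ at a fixed time is that \eqref{schZ} can
magnify an error on $Y$ by $h^{-1/2}$. Li, Yang and Zhao \cite{LYZ} obtain such a
bound for the Crank--Nicolson scheme by differentiating the error equations. The
argument closest to ours is that of Tanaka \cite{Ta}, who treats $X=W$
approximated by a random walk and proves first-order bounds in the supremum norm.
He too differentiates the scheme: consistency and stability are proved once for
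the values and again for the gradients, with five bounded space derivatives
of $u$.

We avoid this second analysis. An error created at time $t_j$ is smoothed by the
forward chain before it reaches time $t_k$, so that \eqref{schZ} magnifies it only
by $(t_j-t_k)^{-1/2}$, which is an integrable singularity. Consequently,
\begin{itemize}
\item one recursion controls $Y$ and $Z$ together, and its analysis uses only the
Lipschitz property of $f$;
\item the same recursion gives the $L_p$ bounds, which are no longer needed as an
input;
\item the expansion of $Z$ holds under the hypothesis used in \cite{GL} for $Y$,
with three space derivatives of $u$.
\end{itemize}

The tools have well-known origins. The reduction of the expansion of $Y$ to a
bound on value functions comes from \cite{GL}. Our proof of the smoothing property
is a discrete version of the Bakry--\'Emery proof of the reverse Poincar\'e
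inequality \cite[Section 4.7]{BGL}, with the Cram\'er--Rao inequality applied to
each step. It is akin to Bernstein's method, used for finite differences in
\cite{GK}. For smooth coefficients, much finer information on the Euler
transition density is known \cite{Gu}. Gronwall inequalities with kernel
$(t_j-t_k)^{-1/2}$ were used by Gobet and Turkedjiev \cite{GT}, for a different
scheme in which this kernel is built in through Malliavin weights. The
contribution here is to combine these tools into a short proof of the results of
\cite{GL}.

Section \ref{sec:main} contains the statements. The work is done in Section
\ref{sec:unif}, which proves a uniform bound (Theorem \ref{thm:unif}). The three
theorems of \cite{GL} are read off from it in Section \ref{sec:three}. For
completeness, Section \ref{sec:pde} derives the classical regularity of $u$, on
which \cite{GL} also relies, from linear Schauder theory.

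\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item {\bf Differentiation.} $\nabla$ and $\nabla^2$ act on $x$. Gradients of
scalar functions, and $Z$, are row vectors. A star denotes transposition, and
$\sigma_l$ is the $l$-th column of $\sigma$.
\item {\bf Norms.} $|\cdot|$ is the Euclidean norm, $\|\cdot\|$ the supremum norm
on $\R^d$, and $\Lip(\cdot)$ the Lipschitz constant.
\item {\bf Function spaces.} $C_b$ is the space of bounded continuous functions on
$\R^d$. For an integer $n$, a function of $(t,x)$ is in $C_b^{n/2,n}$ if its
derivatives $\partial_t^i\partial_x^\beta$ with $2i+|\beta|\le n$ exist and are
bounded. The space $C_b^{n/2,n,n,n}$ is defined likewise, with $(x,y,z)$ in place
of $x$. For non-integer $l>0$, $C_b^l$ is the H\"older space on $\R^d$ and $H^l$
is the parabolic H\"older space $H^{l,l/2}$ of \cite{LSU}. Both norms are written
$|\cdot|_l$.
\item {\bf Constants.} $C$ may change from line to line. It depends on
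$T,d,q$ and on the constants in the hypotheses, but not on $N$, on the time
indices, or on $x_0$ and $x$. The bound $h\le T$ is used without mention.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Hypotheses}

We work under the first two hypotheses of \cite{GL}.

\begin{hypo}\label{H1}
The functions $b$, $\sigma$ and $f(\cdot,\cdot,0,0)$ are bounded. Uniformly in the
other variables, $b$, $\sigma$ and $f$ are Lipschitz in $(x,y,z)$ and
$\frac12$-H\"older in $t$. For some $\alpha\in(0,1)$ and $\lambda>0$, one has
$\Phi\in C_b^{2+\alpha}$ and $a:=\sigma\sigma^*\ge\lambda I$.
\end{hypo}

\begin{hypo}\label{H2}
Hypothesis \ref{H1} holds, $b,\sigma\in C_b^{3/2,3}$, $f\in C_b^{3/2,3,3,3}$ and
$\Phi\in C_b^{3+\alpha}$.
\end{hypo}

For $Z$, a third hypothesis is imposed in \cite{GL}, with $4$ in place of $3$
throughout Hypothesis \ref{H2}. It is stronger, and we shall not need it.

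\subsection{Connection with a semi-linear parabolic PDE}

Let $\mathcal Lw=\nabla w\,b+\frac12\tr(a\nabla^2w)$ and consider, on
$[0,T]\times\R^d$,
\begin{equation}\label{pde}
 \partial_tu+\mathcal Lu+f(t,x,u,\nabla u\,\sigma)=0,\qquad u(T,\cdot)=\Phi.
\end{equation}

\begin{prop}\label{prop:pde}
Under Hypothesis \ref{H1}, \eqref{pde} has a unique solution
$u\in H^{2+\alpha}$. In particular $u\in C_b^{1,2}$ and $\nabla u$ is
$\frac12$-H\"older in $t$. With $v:=\nabla u\,\sigma$,
\begin{equation}\label{fk}
 Y_t=u(t,X_t),\qquad Z_t=v(t,X_t).
\end{equation}
Under Hypothesis \ref{H2}, $u\in H^{3+\alpha}\subset C_b^{3/2,3}$.
\end{prop}

As usual, \eqref{fk} fixes the version of $Z$. This proposition is standard and
does not involve the scheme. Since the usual reference \cite[Theorem 2.1]{DM}
covers only time-independent coefficients and two derivatives, a proof is given in
Section \ref{sec:pde}.

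\subsection{Main results}

We recall the strong rate of the Euler scheme \cite[Chapter 7]{Pa}. It enters only
the proof of Theorem \ref{thm:Lp}.

\begin{prop}\label{prop:euler}
Under Hypothesis \ref{H1}, for $p\ge2$, $k\le N$ and $s,t\in[0,T]$,
\[
 \E|X^N_{t_k}-X_{t_k}|^p\le C_p\,h^{p/2},\qquad
 \E|X_t-X_s|^p\le C_p\,|t-s|^{p/2}.
\]
\end{prop}

Here $C_p$ does not depend on $x_0$, because Hypothesis \ref{H1} is invariant
under translations. The next three theorems are those of Gobet and Labart, the
last two in a sharper form. We write $\Delta X_k=X^N_{t_k}-X_{t_k}$.

\begin{thm}\label{thm:Lp}
Under Hypothesis \ref{H1}, for every $p>0$,
\[
 \bigg[\max_{0\le k\le N}\E|Y^N_{t_k}-Y_{t_k}|^p
 +\E\Big(\sum_{k=0}^{N-1}\int_{t_k}^{t_{k+1}}|Z^N_{t_k}-Z_t|^2dt\Big)^{p/2}
 \bigg]^{1/p}\le\frac{C_p}{\sqrt N}.
\]
\end{thm}

\begin{thm}\label{thm:Y}
Under Hypothesis \ref{H2}, almost surely, for $0\le k\le N$,
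\[
 \big|Y^N_{t_k}-Y_{t_k}-\nabla u(t_k,X_{t_k})\Delta X_k\big|
 \le C\Big(\frac1N+|\Delta X_k|^2\Big).
\]
\end{thm}

\begin{thm}\label{thm:Z}
Under Hypothesis \ref{H2}, almost surely, for $0\le k<N$,
\[
 \Big|Z^N_{t_k}-Z_{t_k}
 -\big(\nabla[\nabla u\,\sigma]^*(t_k,X_{t_k})\Delta X_k\big)^*\Big|
 \le C\Big(\frac1N+|\Delta X_k|^2\Big).
\]
\end{thm}

\begin{rem}
In \cite{GL}, the coefficient of $1/N$ in the two expansions is an
$\mathcal F_{t_k}$-measurable random variable whose maximum over $k$ has moments
bounded in $N$, and the constants may grow polynomially in $x_0$. The statements
above therefore contain the three theorems of that paper. The interpolation
between grid times, which is the subject of a remark there, is not discussed here.
\end{rem}

All three theorems follow from one deterministic estimate. From now on,
\[
 \eps=\sqrt h\ \text{ under Hypothesis \ref{H1}},\qquad
 \eps=h\ \text{ under Hypothesis \ref{H2}},
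\]
and we write $u_k=u(t_k,\cdot)$, $v_k=v(t_k,\cdot)$.

\begin{thm}\label{thm:unif}
Under either hypothesis, there are functions $u^N_k$ and $v^N_k$ such that
$Y^N_{t_k}=u^N_k(X^N_{t_k})$, $Z^N_{t_k}=v^N_k(X^N_{t_k})$ and
\[
 \max_{0\le k\le N}\|u^N_k-u_k\|+\max_{0\le k<N}\|v^N_k-v_k\|\le C\eps .
\]
\end{thm}

\section{Proof of Theorem \ref{thm:unif}}\label{sec:unif}

{\bf The scheme in operator form.} Let
$\xi_k(x)=x+b(t_k,x)h+\sigma(t_k,x)\Delta W_k$. For $\varphi\in C_b$, define
\begin{gather*}
 P_k\varphi(x)=\E\,\varphi(\xi_k(x)),\qquad
 Q_k\varphi(x)=h^{-1}\E\big[\varphi(\xi_k(x))\Delta W_k^*\big],\\
 F_k\varphi(x)=\E\,f\big(t_k,x,\varphi(\xi_k(x)),Q_k\varphi(x)\big).
\end{gather*}
These functions are again bounded and continuous. Put $P_{k,j}=P_k\cdots P_{j-1}$
for $k<j$, and let $P_{k,k}$ be the identity. Define
\begin{equation}\label{dp}
 u^N_N=\Phi,\qquad u^N_k=P_ku^N_{k+1}+hF_ku^N_{k+1},\qquad v^N_k=Q_ku^N_{k+1}.
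\end{equation}
Since $\Delta W_k$ is independent of $\mathcal F_{t_k}$, backward induction in
\eqref{schX}--\eqref{schY} gives $Y^N_{t_k}=u^N_k(X^N_{t_k})$ and
$Z^N_{t_k}=v^N_k(X^N_{t_k})$.

We need two lemmas, proved in Sections \ref{ss:smooth} and \ref{ss:cons}. The
first concerns only the forward chain, and the second only one time step.

\begin{lem}[Smoothing]\label{lem:smooth}
For $g\in C_b$ and $0\le k<j\le N$,
\[
 \|Q_kP_{k+1,j}\,g\|\le\frac{C\|g\|}{\sqrt{t_j-t_k}}.
\]
\end{lem}

\begin{lem}[Consistency]\label{lem:cons}
For $0\le k<N$,
\[
 \|Q_ku_{k+1}-v_k\|\le C\eps,\qquad
 \|P_ku_{k+1}+hF_ku_{k+1}-u_k\|\le Ch\eps.
\]
\end{lem}

\subsection{Bound on $u^N_k-u_k$ and $v^N_k-v_k$}

Let $e_k=u^N_k-u_k$ and, for $k<N$,
\[
 \rho_k=e_k-P_ke_{k+1},\qquad m_k=\eps+\|e_{k+1}\|+\|Q_ke_{k+1}\|<\infty .
\]
By \eqref{dp},
\[
 \rho_k=h\big(F_ku^N_{k+1}-F_ku_{k+1}\big)+\big(P_ku_{k+1}+hF_ku_{k+1}-u_k\big).
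\]
The Lipschitz property of $f$ and Lemma \ref{lem:cons} thus give
$\|\rho_k\|\le Chm_k$. Moreover, as $e_N=0$,
\begin{equation}\label{duhamel}
 e_k=\sum_{j=k}^{N-1}P_{k,j}\,\rho_j .
\end{equation}
Insert this formula for $e_{k+1}$ into the definition of $m_k$. By Lemma
\ref{lem:smooth} and the bound $\|P_{k+1,j}\rho_j\|\le\|\rho_j\|$, there is a
constant $C_1>0$ such that
\begin{equation}\label{gronwall}
 m_k\le\eps+C_1h\sum_{j=k+1}^{N-1}\frac{m_j}{\sqrt{t_j-t_k}},\qquad 0\le k<N.
\end{equation}
Set $\mu=4\pi C_1^2$ and $M=\max_{k<N}\exp(\mu t_k)\,m_k$. Multiplying
\eqref{gronwall} by $\exp(\mu t_k)$ and comparing the sum with an integral, we get
\[
 M\le\exp(\mu T)\,\eps+C_1M\int_0^\infty\frac{\exp(-\mu s)}{\sqrt s}\,ds
 =\exp(\mu T)\,\eps+\frac M2 .
\]
Hence $m_k\le C\eps$ for all $k$. Now \eqref{duhamel} gives $\|e_k\|\le C\eps$,
and
\[
 \|v^N_k-v_k\|\le\|Q_ke_{k+1}\|+\|Q_ku_{k+1}-v_k\|\le C\eps .
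\]
This proves Theorem \ref{thm:unif}, given the two lemmas.\qed

\subsection{Proof of Lemma \ref{lem:smooth}}\label{ss:smooth}

Clearly $\|Q_k\varphi\|\le Ch^{-1/2}\|\varphi\|$, which is the case $j=k+1$.
Subtracting the constant $\varphi(x+b(t_k,x)h)$ from $\varphi(\xi_k(x))$ shows
also that $\|Q_k\varphi\|\le C\Lip(\varphi)$. For $j\ge k+2$ we have
$t_j-t_{k+1}\ge\frac12(t_j-t_k)$. It is therefore enough to prove that
\begin{equation}\label{lip}
 \Lip(P_{k,j}\,g)\le\frac{C\|g\|}{\sqrt{t_j-t_k}},\qquad 0\le k<j\le N.
\end{equation}

We may assume that $b$ and $\sigma$ are $C^1$ in $x$. Indeed, their mollifications
in $x$ obey the same bounds and Lipschitz conditions. They converge uniformly, so
they eventually satisfy $a\ge\frac\lambda2I$, and
$P_{k,j}g(x)=\E\,g(\xi_{j-1}\circ\dots\circ\xi_k(x))$ passes to the limit by
dominated convergence.

\medskip
\noindent{\bf Step 1: the variance controls the gradient.} We show that for
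$\varphi\in C_b$, the function $P_i\varphi$ is $C^1$ and
\begin{equation}\label{CR}
 h\,|\nabla P_i\varphi|^2\le C\big(P_i(\varphi^2)-(P_i\varphi)^2\big).
\end{equation}
The variable $\xi_i(x)$ has a Gaussian density $\gamma(x,\cdot)$. With
$w=y-x-b(t_i,x)h$,
\[
 \log\gamma(x,y)=-\frac{w^*a(t_i,x)^{-1}w}{2h}
 -\frac12\log\det\big(2\pi h\,a(t_i,x)\big).
\]
Ellipticity gives $|\nabla_x\log\gamma|\le C(1+|w|/h+|w|^2/h)$. At $y=\xi_i(x)$ we
have $w=\sigma(t_i,x)\Delta W_i$, so $S=(\nabla_x\log\gamma)(x,\xi_i(x))$
satisfies $\E|S|^2\le C/h$. The Gaussian decay allows us to differentiate
$\int\gamma\,dy=1$ and $\int\varphi\gamma\,dy=P_i\varphi$ under the integral sign.
This yields $\E S=0$ and
\[
 \nabla P_i\varphi(x)=\E\big[\big(\varphi(\xi_i(x))-P_i\varphi(x)\big)S\big].
\]
The Cauchy--Schwarz inequality gives \eqref{CR}.

\medskip
\noindent{\bf Step 2: gradients grow slowly.} If $\varphi\in C_b$ is $C^1$ with
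bounded gradient, then
\begin{equation}\label{comm}
 |\nabla P_i\varphi|^2\le(1+Ch)\,P_i\big(|\nabla\varphi|^2\big).
\end{equation}
This is again the Cauchy--Schwarz inequality. For a unit vector $\theta$, we have
$\nabla P_i\varphi\,\theta=\E[\nabla\varphi(\xi_i)\,\nabla\xi_i\,\theta]$ and
\[
 \E|\nabla\xi_i\,\theta|^2
 =|\theta+h\nabla b\,\theta|^2+h\sum_{l=1}^q|\nabla\sigma_l\,\theta|^2\le1+Ch.
\]

\medskip
\noindent{\bf Step 3: the variances telescope.} Let $\varphi_i=P_{i,j}\,g$, so
that $\varphi_i=P_i\varphi_{i+1}$. For $k\le i<j$, $\varphi_i$ is $C^1$ with
bounded gradient by Step 1. Apply \eqref{comm} $i-k$ times, noting that
$(1+Ch)^N\le\exp(CT)$, and then apply \eqref{CR}:
\[
 h\,|\nabla\varphi_k|^2\le Ch\,P_{k,i}\big(|\nabla\varphi_i|^2\big)
 \le C\big(P_{k,i+1}(\varphi_{i+1}^2)-P_{k,i}(\varphi_i^2)\big).
\]
Summing over $i=k,\dots,j-1$ gives
$(t_j-t_k)|\nabla\varphi_k|^2\le CP_{k,j}(g^2)\le C\|g\|^2$, which is
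\eqref{lip}.\qed

\subsection{Proof of Lemma \ref{lem:cons}}\label{ss:cons}

Let $\bar f(t,x)=f(t,x,u(t,x),v(t,x))$. Fix $k$ and $x$. For $s\in[t_k,t_{k+1}]$
and a function $g$ of time and space, put
\[
 \zeta_s=x+b(t_k,x)(s-t_k)+\sigma(t_k,x)(W_s-W_{t_k}),\qquad
 \delta_sg=g(s,\zeta_s)-g(t_k,x).
\]
Then $\zeta_{t_{k+1}}=\xi_k(x)$, $\E|\zeta_s-x|^2\le Ch$ and
$|\E(\zeta_s-x)|\le Ch$. We claim that
\begin{equation}\label{incr}
 \E|\delta_sg|^2\le Ch,\qquad|\E\,\delta_sg|\le C\eps,
 \qquad\text{for }g\in\{b,\,a,\,u,\,\nabla u,\,\bar f\}.
\end{equation}
By Proposition \ref{prop:pde}, these five functions are Lipschitz in space and
$\frac12$-H\"older in time. This gives the first bound, and the second one for
$\eps=\sqrt h$. Under Hypothesis \ref{H2} they belong to $C_b^{1,2}$, so that,
componentwise,
\[
 |\delta_sg-\nabla g(t_k,x)(\zeta_s-x)|\le C\big(h+|\zeta_s-x|^2\big).
\]
Taking expectations gives the second bound for $\eps=h$.

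\medskip
\noindent{\bf Step 1: the operator $Q_k$.} Integration by parts against the
Gaussian density of $\Delta W_k$ gives
$Q_ku_{k+1}(x)=\E[\nabla u_{k+1}(\xi_k(x))]\,\sigma(t_k,x)$. Thus
\[
 Q_ku_{k+1}(x)-v_k(x)=\E\big[\delta_{t_{k+1}}\nabla u\big]\,\sigma(t_k,x),
\]
and the first assertion of the lemma follows from \eqref{incr}.

\medskip
\noindent{\bf Step 2: the operator $F_k$.} Let
$D=\big(\delta_{t_{k+1}}u,\;Q_ku_{k+1}(x)-v_k(x)\big)$, so that
\[
 F_ku_{k+1}(x)=\E\,f\big(t_k,x,(u_k(x),v_k(x))+D\big).
\]
By \eqref{incr} and Step 1, $\E|D|^2\le Ch$ and $|\E D|\le C\eps$. It follows that
\begin{equation}\label{consF}
 |F_ku_{k+1}(x)-\bar f(t_k,x)|\le C\eps .
\end{equation}
Indeed, the left side is at most $C\,\E|D|$ because $f$ is Lipschitz. Under
Hypothesis \ref{H2}, it is at most $C(|\E D|+\E|D|^2)$ by Taylor's formula.

\medskip
\noindent{\bf Step 3: the operator $P_k$.} Apply It\^o's formula to
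$u(s,\zeta_s)$, and eliminate $\partial_tu$ by means of \eqref{pde}:
\begin{multline*}
 P_ku_{k+1}(x)+h\bar f(t_k,x)-u_k(x)\\
 =-\int_{t_k}^{t_{k+1}}\E\Big[\delta_s\bar f+\nabla u(s,\zeta_s)\,\delta_sb
 +\tfrac12\tr\big(\nabla^2u(s,\zeta_s)\,\delta_sa\big)\Big]ds .
\end{multline*}
The integrand is a finite sum of terms $\E[\psi(s,\zeta_s)\,\delta_sg]$, where
$\psi$ is bounded and $g$ satisfies \eqref{incr}. Each of them is at most
$C\sqrt h$ in absolute value. Under Hypothesis \ref{H2}, $\psi$ is also Lipschitz
in space, uniformly in time, and so
\[
 \big|\E[\psi(s,\zeta_s)\,\delta_sg]\big|
 \le|\psi(s,x)|\,|\E\,\delta_sg|+C\,\E\big[|\zeta_s-x|\,|\delta_sg|\big]\le Ch .
\]
In both cases the integral is bounded by $Ch\eps$. Together with \eqref{consF},
this proves the second assertion.\qed

\section{Proof of Theorems \ref{thm:Lp}, \ref{thm:Y} and \ref{thm:Z}}
\label{sec:three}

By \eqref{fk} and Theorem \ref{thm:unif},
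\begin{equation}\label{red}
\begin{aligned}
 \big|Y^N_{t_k}-Y_{t_k}-\big(u_k(X^N_{t_k})-u_k(X_{t_k})\big)\big|&\le C\eps,\\
 \big|Z^N_{t_k}-Z_{t_k}-\big(v_k(X^N_{t_k})-v_k(X_{t_k})\big)\big|&\le C\eps.
\end{aligned}
\end{equation}

\noindent{\bf Expansion of $Y^N_{t_k}-Y_{t_k}$ and $Z^N_{t_k}-Z_{t_k}$.} Under
Hypothesis \ref{H2}, $\eps=T/N$, and both $u$ and $v=\nabla u\,\sigma$ have
bounded second space derivatives. Taylor's formula at $X_{t_k}$ turns \eqref{red}
into Theorems \ref{thm:Y} and \ref{thm:Z}.\qed

\medskip
\noindent{\bf The $L_p$ bound.} Under Hypothesis \ref{H1}, $\eps=\sqrt h$, and
$u,v$ are Lipschitz in space and $\frac12$-H\"older in time. For
$t\in[t_k,t_{k+1}]$, \eqref{fk} and \eqref{red} give
\[
 |Y^N_{t_k}-Y_{t_k}|\le C\big(\sqrt h+|\Delta X_k|\big),\qquad
 |Z^N_{t_k}-Z_t|\le C\big(\sqrt h+|\Delta X_k|+|X_t-X_{t_k}|\big).
\]
For $p\ge2$, both right sides have $p$-th moment at most $C_ph^{p/2}$, by
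Proposition \ref{prop:euler}. Theorem \ref{thm:Lp} then follows from the
inequality $(\int_0^T|z_t|^2dt)^{p/2}\le T^{p/2-1}\int_0^T|z_t|^pdt$. For $p<2$,
it follows from the case $p=2$ by Jensen's inequality.\qed

\section{Proof of Proposition \ref{prop:pde}}\label{sec:pde}

The argument is a routine application of the linear Schauder theorem
\cite[Chapter IV, Theorem 5.1]{LSU}, which reads as follows. Let $l>0$ be
non-integer, $a,b\in H^l$ and $a\ge\lambda I$. For $g\in H^l$ and
$\Psi\in C_b^{2+l}$, the problem
\begin{equation}\label{lin}
 \partial_tw+\mathcal Lw+g=0,\qquad w(T,\cdot)=\Psi
\end{equation}
has a unique solution in $H^{2+l}$, and $|w|_{2+l}\le C(|g|_l+|\Psi|_{2+l})$. The
constant depends only on $d,l,T,\lambda,|a|_l,|b|_l$. It also serves on shorter
time intervals, since $a,b,g$ can be extended as constants in time.

\medskip
\noindent{\bf Step 1: existence.} We work on $[T-\tau,T]\times\R^d$, with
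$\tau\le T$. For $R\ge|\Phi|_{2+\alpha}$, let
\[
 K=\{w\in H^{2+\alpha}:\ w(T,\cdot)=\Phi,\ |w|_{2+\alpha}\le R\}.
\]
For $w\in K$, let $\Gamma w$ solve \eqref{lin} with $\Psi=\Phi$ and
$g=f(t,x,w,\nabla w\,\sigma)$. The functions $w-\Phi$ and $\nabla w-\nabla\Phi$
vanish at time $T$, and they are $CR$-Lipschitz for the distance
$r=|x-x'|+|t-t'|^{1/2}$. Hence they are bounded by $CR\sqrt\tau$, and their
increments are bounded by $CR\min(r,\sqrt\tau)\le CR\tau^{(1-\alpha)/2}r^\alpha$.
Hypothesis \ref{H1} gives $|g|_\alpha\le C(1+|w|_\alpha+|\nabla w|_\alpha)$, and
therefore
\[
 |\Gamma w|_{2+\alpha}\le C_0\big(1+|\Phi|_{2+\alpha}+R\,\tau^{(1-\alpha)/2}\big),
\]
with $C_0\ge1$ independent of $\tau$, $R$ and $\Phi$. Choose an integer $n$ such
that $\tau=T/n$ satisfies $C_0\tau^{(1-\alpha)/2}\le\frac12$, and take
$R=2C_0(1+|\Phi|_{2+\alpha})$. Then $\Gamma$ maps $K$ into itself.

The set $K$ is nonempty and convex. By the Arzel\`a--Ascoli theorem, it is compact
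for locally uniform convergence, and on $K$ this convergence implies that of
$\partial_tw$, $\nabla w$ and $\nabla^2w$. Uniqueness in \eqref{lin} then shows
that $\Gamma$ is continuous. The Schauder--Tychonoff theorem provides a fixed
point, which solves \eqref{pde} on $[T-\tau,T]$. As $\tau$ does not depend on the
terminal value, $n$ repetitions cover $[0,T]$. The time derivatives agree at the
junctions because of the equation, so we obtain a solution $u\in H^{2+\alpha}$.

\medskip
\noindent{\bf Step 2: representation and uniqueness.} For any solution
$u\in H^{2+\alpha}$, It\^o's formula shows that $(u(t,X_t),v(t,X_t))$ solves
\eqref{bsde}. Uniqueness for the BSDE gives \eqref{fk}. Starting $X$ from an
arbitrary point $(t,x)$ shows in the same way that $u$ is unique.

\medskip
\noindent{\bf Step 3: the third derivative.} Since $u\in H^{2+\alpha}$, both $u$
and $\nabla u$ belong to $H^{1+\alpha}$. Under Hypothesis \ref{H2}, so do $a$, $b$
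and $g=f(t,x,u,\nabla u\,\sigma)$, while $\Phi\in C_b^{3+\alpha}$. With these
data, \eqref{lin} has a solution in $H^{3+\alpha}$. It equals $u$, by uniqueness
in $H^{2+\alpha}$.\qed

\end{document}
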